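\documentclass{amsart}
\usepackage{enumerate, amssymb, mathtools}

\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\tto}{\rightrightarrows}
\newcommand{\CC}{\mathbb C}
\newcommand{\RR}{\mathbb R}
\newcommand{\maC}{\mathcal C}
\newcommand{\maG}{\mathcal G}
\newcommand{\maH}{\mathcal H}
\newcommand{\maK}{\mathcal K}
\newcommand{\mfA}{\mathfrak A}
\newcommand{\rCs}{C_r^{*}(\maG)}
\newcommand{\de}{\,{\rm d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Fredholm conditions by localization near an orbit]{Fredholm
conditions on non-compact manifolds: a proof by localization near an
orbit}
\author{Claude}
\date{Autonomous unpublished manuscript}


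\begin{abstract}
Carvalho, Nistor, and Qiao proved that a pseudodifferential operator
on a manifold with amenable ends is Fredholm exactly when it is
elliptic and its limit operators are invertible, and that stratified
submersion groupoids with amenable isotropy yield such manifolds. We
give a short proof of both statements in their full generality. The
key step is an elementary estimate: a convolution operator, cut off
near a compact part of an orbit, has norm at most that of its limit
operator on the orbit, up to an arbitrarily small error. The proof
uses no disintegration of groupoid representations, no Morita
equivalence, no theory of exhaustive families, and no
pseudodifferential description of the powers of the Laplacian.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

This paper contains a direct proof of the Fredholm criterion of
Carvalho, Nistor, and Qiao \cite{CNQ}. The criterion covers, among
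other spaces, manifolds with poly-cylindrical, asymptotically
Euclidean, and asymptotically hyperbolic ends. We keep the hypotheses
and the conclusion of \cite{CNQ}, and we replace the representation
theory of groupoids used there by one integral estimate.

\subsection{Background and main result}
On a closed manifold, ellipticity is equivalent to the Fredholm
property. On a non-compact manifold one must also require that certain
model operators at infinity, the \emph{limit operators}, be
invertible. Criteria of this type have a long history; see
\cite{LMN, LN, Mazzeo, RRS} and the references in \cite{CNQ}.

In \cite{CNQ}, the non-compact manifold is a dense open orbit $U$ of a
Lie groupoid $\maG \tto M$ that restricts to the pair groupoid over
$U$. An operator $P \in \Psi^m(\maG; E, F)$ is an invariant family of
operators $P_x$ on the fibers $\maG_x$, $x \in M$. The $P_x$ with $x
\in U$ are all copies of one operator on $U$, again denoted $P$, and
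the remaining ones are its limit operators. The space $L^m_s(\maG; E,
F)$ is the norm closure of $\Psi^m(\maG; E, F)$ in the bounded
operators $H^s(U; E) \to H^{s-m}(U; F)$. Stratified submersion
groupoids and Fredholm groupoids are recalled in Definitions
\ref{def.ssub} and \ref{def.Fredholm}.

\begin{theorem}[Carvalho--Nistor--Qiao]\label{thm.main}
Let $\maG \tto M$ be a Lie groupoid and let $U \subset M$ be a dense,
open, invariant subset with $\maG_U \simeq U \times U$.
\begin{enumerate}[(i)]
\item If $\maG$ is a stratified submersion groupoid with $U_0 = U$ and
  all its isotropy groups are amenable, then $\maG$ is a Fredholm
  groupoid.
\item Let $\maG$ be any Fredholm groupoid with $M$ compact, let $E, F
  \to M$ be smooth Hermitian vector bundles, let $m, s \in \RR$, and
  let $P \in L^m_s(\maG; E, F)$. Then $P \colon H^s(U; E) \to
  H^{s-m}(U; F)$ is Fredholm if, and only if, $P$ is elliptic and
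  \begin{equation*}
    P_x \colon H^s(\maG_x; E) \to H^{s-m}(\maG_x; F)
  \end{equation*}
  is invertible for every $x \in M \smallsetminus U$.
\end{enumerate}
\end{theorem}

Parts (i) and (ii) are Theorems 4.10 and 4.12 of \cite{CNQ}, and
together they give its Theorem 4.17. Theorem 1.1 of \cite{CNQ} is part
(ii), written with $M_\alpha = \maG_x$, $G_\alpha = \maG_x^x$, and
$P_\alpha = P_x$. In part (i), $M$ need not be compact. In part (ii),
no uniform bound on the inverses $P_x^{-1}$ is assumed.

\subsection{Earlier proofs}
We know of two approaches. The proof in \cite{CNQ} describes the
primitive ideals of the full algebra $C^*(\maG)$ by induction over the
strata. It uses the exact sequences of full groupoid $C^*$-algebras,
the equivalence theorems of \cite{MRW, SimsWilliams}, Rieffel's
correspondence, and the theory of exhaustive families \cite{NP}. It
then passes to Sobolev spaces using the results of \cite{LN} on powers
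of the Laplacian.

The other approach starts from the amenability of the groupoid, which
holds here by \cite[Theorem 9.86]{Williams}, and applies the
generalized Effros--Hahn theorem \cite{IW}; see \cite{Nistor,
NP}. This is brief to state, but the difficulty is then contained in
\cite{IW}. Both approaches rest on Renault's disintegration theorem.
For later developments, see \cite{AZ, CCQ, Come}.

\subsection{Localization near an orbit}
Our proof of (i) has two steps.
\begin{enumerate}[(1)]
\item Let $K$ be a compact subset of the orbit of $x$ and let $f \in
  \maC_c(\maG)$. Amenability of the single group $\maG_x^x$ gives a
  cut-off function $\chi$, equal to $1$ on $K$, such that $\|\chi f
  \chi\| \le \|\pi_x(f)\| + \varepsilon$.
\item In an irreducible representation $\rho$ of $\rCs$, the spectral
  measure of $\maC_0(M)$ is carried by one orbit.
\end{enumerate}
Letting $K$ exhaust that orbit gives $\|\rho(f)\| \le \|\pi_x(f)\|$,
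and (i) follows in a few lines. Part (ii) is then reduced to the
definition of a Fredholm groupoid by a parametrix and a Schur
complement.

The ingredients have classical origins. Step (1) is a form of the IMS
localization formula \cite{CFKS}. Its weight is the usual function of
positive type from amenability theory \cite{ADR, Renault}. Its closest
relatives are the operator norm localization of \cite{CTWY} and the
localization arguments for band-dominated operators in \cite{LS,
SpakulaWillett}. Step (2) is the zero-one argument of Mackey and Glimm
\cite{Glimm}; see \cite{Ramsay} for groupoids. The use of an
irreducible representation to avoid uniform bounds on inverses is as
in \cite{Exel, NP}. Our contribution is to observe that localization
is needed only near one orbit, where it can be written down
explicitly, and that it then replaces the structure theory listed
above.

\subsection{Contents of the paper}
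Section \ref{sec.groupoids} fixes the notation and states the textbook
facts that we use. Section \ref{sec.localization} carries out steps
(1) and (2). Section \ref{sec.Fredholm} proves Theorem \ref{thm.main};
its second half also uses the basic properties of the
pseudodifferential calculus, which are listed there. Section
\ref{sec.examples} identifies the orbits and groups in the standard
examples. No result of \cite{CNQ} is used in the proofs.

\section{Groupoids and their reduced $C^*$-algebras}
\label{sec.groupoids}

Our conventions are those of \cite{CNQ}. Manifolds may have corners,
and all manifolds and groupoids are Hausdorff and second countable. We
leave aside the trivial case $\dim M = 0$.

\subsection{Regular representations}
Let $\maG \tto M$ be a Lie groupoid with domain and range maps $d$ and
$r$. For $V \subset M$, put $\maG_V := d^{-1}(V)$ and $\maG_V^V :=
d^{-1}(V) \cap r^{-1}(V)$. A metric on the Lie algebroid $A(\maG)$
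induces right invariant metrics on the fibers $\maG_x := d^{-1}(x)$.
Their volume measures $\lambda_x$ form a right Haar system. The
\emph{regular representation} of $f \in \maC_c(\maG)$ on $L^2(\maG_x)$
is
\begin{equation*}
  \pi_x(f) u(g) := \int_{\maG_x} f(gh^{-1})\, u(h) \de\lambda_x(h) .
\end{equation*}
The algebra $\rCs$ is the completion of $\maC_c(\maG)$ in the norm
$\|f\| := \sup_x \|\pi_x(f)\|$. Schur's test gives
\begin{equation}\label{eq.Schur}
  \|f\| \le \|f\|_I := \sup_{x \in M} \max \Big\{ \int |f(g)|
  \de\lambda_x(g),\ \int |f(g^{-1})| \de\lambda_x(g) \Big\} < \infty.
\end{equation}
For $k \in \maG$, the translation $(R_k u)(h) := u(hk)$ is a unitary
$L^2(\maG_{d(k)}) \to L^2(\maG_{r(k)})$ that intertwines $\pi_{d(k)}$
and $\pi_{r(k)}$. Thus $\|\pi_x(f)\|$ depends only on the orbit of $x$.

A function $\chi \in \maC_0(M)$ acts on each $L^2(\maG_x)$ as
multiplication by $\chi \circ r$. The operator $\chi f \chi'$ then
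corresponds to the function $g \mapsto \chi(r(g)) f(g) \chi'(d(g))$.
In particular, $\rCs$ is an ideal in the $C^*$-algebra that it
generates together with $\maC_0(M)$.

The function $z \mapsto \|\pi_z(f)\|$ need not be upper
semicontinuous, but its truncated version is.

\begin{lemma}\label{lem.usc}
Let $f, \theta \in \maC_c(\maG)$, and let $\theta$ act on
$L^2(\maG_z)$ by pointwise multiplication. Then $z \mapsto \|\theta\,
\pi_z(f)\, \theta\|$ is upper semicontinuous on $M$.
\end{lemma}

\begin{proof}
The operator $T_z := \theta\, \pi_z(f)\, \theta$ has the continuous,
compactly supported kernel $\theta(g) f(gh^{-1}) \theta(h)$, so it is
Hilbert--Schmidt. The $\ell^{2n}$-norms of its singular values
decrease to the largest singular value, that is,
\begin{equation*}
  \|T_z\| = \inf_{n \ge 1} \big( \Tr (T_z^* T_z)^n \big)^{1/2n}.
\end{equation*}
The trace is the integral over $(\maG_z)^{2n}$ of a product of $2n$
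kernels. This product is a continuous, compactly supported function on
the $2n$-fold fibered product of $d \colon \maG \to M$. Since $d$ is a
submersion, the integral is continuous in $z$. An infimum of
continuous functions is upper semicontinuous.
\end{proof}

\subsection{Stratified submersion groupoids}
The following class was introduced in \cite{CNQ}.

\begin{definition}\label{def.ssub}
We call $\maG$ a \emph{stratified submersion groupoid} if there are
open invariant sets $\emptyset = U_{-1} \subset U_0 \subset \dots
\subset U_N = M$ with the following property. Each stratum $S = U_i
\smallsetminus U_{i-1}$ is a manifold, and there are a tame submersion
$q \colon S \to B$ and a bundle of Lie groups $(G_\beta)_{\beta \in
B}$ such that $\maG_S$ is isomorphic to the fibered pull-back groupoid
\begin{equation*}
  \{ (z, \gamma, y) \,:\, z, y \in S,\ q(z) = q(y),\ \gamma \in
  G_{q(y)} \}.
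\end{equation*}
\end{definition}

The orbits in $S$ are therefore the fibers $O = q^{-1}(\beta)$. They
are locally compact and $\sigma$-compact. With $G := G_\beta$, which
is the isotropy group at every point of $O$, we have an isomorphism of
topological groupoids
\begin{equation}\label{eq.orbit}
  \maG_O \simeq O \times G \times O, \qquad (z, \gamma, y)(y, t, y') =
  (z, \gamma t, y').
\end{equation}

\subsection{Three standard facts}
Besides the spectral theorem and Atkinson's theorem, the proof of
Theorem \ref{thm.main}(i) uses only the following results.
\begin{enumerate}[(F1)]
\item (Reiter's condition, \cite[Appendix G]{BHV}.) Let $G$ be an
  amenable locally compact group with a right Haar measure. For every
  compact $L \subset G$ and every $\delta > 0$, there is a real $\zeta
  \in \maC_c(G)$ with $\int \zeta^2 = 1$ and $|1 - \int \zeta(\gamma
  t^{-1}) \zeta(\gamma) \de\gamma| < \delta$ for all $t \in L$.
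\item A non-degenerate representation of an ideal of a $C^*$-algebra
  extends to the whole algebra \cite[2.10.4]{Dixmier}.
\item For every element $a \neq 0$ of a $C^*$-algebra, there is an
  irreducible representation $\rho$ with $\|\rho(a)\| = \|a\|$
  \cite[3.3.6]{Dixmier}.
\end{enumerate}

\section{Localization and irreducible representations}
\label{sec.localization}

In this section, $\maG$ is a stratified submersion Lie groupoid with
amenable isotropy groups. It need not have a dense orbit.

\subsection{The localization estimate}
The next proposition is the only place where amenability enters.

\begin{proposition}\label{prop.localization}
Let $K$ be a compact subset of the orbit $O$ of $x \in M$, let $f \in
\maC_c(\maG)$, and let $\varepsilon > 0$. Then there is $\chi \in
\maC_c(M)$, with $0 \le \chi \le 1$ and $\chi = 1$ on $K$, such that
\begin{equation*}
  \|\chi f \chi\| \le \|\pi_x(f)\| + \varepsilon .
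\end{equation*}
\end{proposition}

\begin{proof}
Fix $\delta > 0$ and use the coordinates \eqref{eq.orbit}.
\smallskip

\emph{Step 1: a weight.} Choose a real $\alpha \in \maC_c(O)$, $\alpha
\ne 0$. By the right invariance of the Haar system, the functional
\begin{equation*}
  \maC_c(G) \ni \psi \mapsto \int_{\maG_y} \alpha(z)^2\, \psi(\gamma)
  \de\lambda_y(z, \gamma, y)
\end{equation*}
does not depend on $y \in O$ and defines a right Haar measure ${\rm
d}\gamma$ on $G$. The compact set $\supp f \cap \maG_K^K$ lies in $K
\times L \times K$ for some compact $L \subset G$. Take $\zeta$ as in
(F1). The function $(z, \gamma, y) \mapsto \alpha(z) \zeta(\gamma)$ is
continuous and compactly supported on the closed subset $\maG_K = O
\times G \times K$ of $\maG$. By Tietze's theorem, it extends to a
real $\eta \in \maC_c(\maG)$. Let $\phi := \eta^* * \eta \in
\maC_c(\maG)$. By right invariance,
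\begin{equation}\label{eq.phi}
  \phi(gh^{-1}) = \int_{\maG_y} \eta(kg^{-1})\, \eta(kh^{-1})
  \de\lambda_y(k), \qquad g, h \in \maG_y,\ y \in M.
\end{equation}
For $y, y' \in K$, this gives $\phi(y, t, y') = \int \zeta(\gamma
t^{-1}) \zeta(\gamma) \de\gamma$. Hence $\phi = 1$ at the units in
$K$, and $|1 - \phi| < \delta$ on $\supp f \cap \maG_K^K$.
\smallskip

\emph{Step 2: a neighborhood of $K$.} Let $D := \supp \eta$. Choose
$\theta \in \maC_c(\maG)$ with $0 \le \theta \le 1$ and $\theta = 1$
on $D^{-1}$, and put $\nu(z) := \|\theta\, \pi_z(f)\, \theta\|$. There
is an open set $V \supset K$ in $M$ such that
\begin{enumerate}[(a)]
\item $\phi(y) < 1 + \delta$ for $y \in V$;
\item $|1 - \phi(g)| < \delta$ for $g \in \supp f \cap \maG_V^V$;
\item $\nu(r(k)) < \|\pi_x(f)\| + \delta$ for $k \in D \cap \maG_V$.
\end{enumerate}
Indeed, (a) follows from the continuity of $\phi$. The elements of
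$\supp f$ violating the inequality in (b) form a compact set whose
image under $(r, d)$ misses $K \times K$. This image also misses $V
\times V$ if $V$ is small enough. By Lemma \ref{lem.usc}, the elements
of $D$ violating the inequality in (c) form a compact set. Its image
under $d$ misses $K$, because $d(k) \in K$ implies $r(k) \in O$, and
then $\nu(r(k)) \le \|\pi_{r(k)}(f)\| = \|\pi_x(f)\|$.

Choose $\chi \in \maC_c(V)$ with $0 \le \chi \le 1$ and $\chi = 1$ on
$K$.
\smallskip

\emph{Step 3: the estimate.} Let $f_1 := \phi \cdot f$ be the
pointwise product. Fix $y \in M$ and $u, v \in \maC_c(\maG_y)$. For $k
\in \maG_y$, put
\begin{equation*}
  u_k(h) := \eta(kh^{-1})\, \chi(r(h))\, u(h), \qquad h \in \maG_y,
\end{equation*}
and define $v_k$ in the same way. Fubini's theorem, \eqref{eq.phi},
and (a) give
\begin{align}
  \langle \pi_y(\chi f_1 \chi) u, v \rangle &= \int_{\maG_y} \langle
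  \pi_y(f) u_k, v_k \rangle \de\lambda_y(k), \label{eq.IMS}\\
  \int_{\maG_y} \|u_k\|^2 \de\lambda_y(k) &= \int_{\maG_y} \phi(r(h))\,
  \chi(r(h))^2\, |u(h)|^2 \de\lambda_y(h) \le (1 + \delta) \|u\|^2,
  \label{eq.mass}
\end{align}
and \eqref{eq.mass} also holds for $v$. The translates $R_k u_k$ and
$R_k v_k$ are supported in $D^{-1}$, where $\theta = 1$. Therefore
\begin{equation*}
  |\langle \pi_y(f) u_k, v_k \rangle| = |\langle \pi_{r(k)}(f) R_k u_k,
  R_k v_k \rangle| \le \nu(r(k))\, \|u_k\|\, \|v_k\|.
\end{equation*}
If $u_k(h) \ne 0$ for some $h$, then $kh^{-1}$ belongs to $D \cap
\maG_V$ and has range $r(k)$, so $\nu(r(k)) < \|\pi_x(f)\| + \delta$
by (c). Thus \eqref{eq.IMS}, \eqref{eq.mass}, and the Cauchy--Schwarz
inequality yield
\begin{equation*}
  \|\chi f_1 \chi\| \le (1 + \delta) (\|\pi_x(f)\| + \delta).
\end{equation*}
By (b), we have $|\chi (f - f_1) \chi| \le \delta |f|$ pointwise, so
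$\|\chi (f - f_1) \chi\| \le \delta \|f\|_I$ by \eqref{eq.Schur}.
Adding the two bounds and taking $\delta$ small completes the proof.
\end{proof}

\subsection{Irreducible representations}
We now apply the estimate to the orbit that carries a given
irreducible representation.

\begin{theorem}\label{thm.irreducible}
For every irreducible representation $\rho$ of $\rCs$, there is $x \in
M$ such that
\begin{equation*}
  \|\rho(a)\| \le \|\pi_x(a)\| \quad \text{for all } a \in \rCs.
\end{equation*}
If $\rho$ vanishes on $\maC_c(\maG_{U_0})$, then $x$ can be chosen
outside $U_0$.
\end{theorem}

\begin{proof}
Let $\maH$ be the Hilbert space of $\rho$. By (F2), $\rho$ extends to
$\maC_0(M)$. The extension is non-degenerate, since every $f \in
\maC_c(\maG)$ equals $\chi f$ for some $\chi \in \maC_c(M)$. Let $Q$
be its projection-valued measure on $M$. For $W \subset M$ open,
$Q(W)\maH$ is the closed span of $\rho(\maC_c(W)) \maH$.

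Suppose that $W$ is open and invariant. For $f \in \maC_c(\maG)$ and
$\chi \in \maC_c(W)$, the set $r(\supp(f\chi))$ is a compact subset of
$W$. Hence $f\chi = \chi' f \chi$ for some $\chi' \in \maC_c(W)$. It
follows that $Q(W)\maH$ is invariant under $\rho$, and irreducibility
gives
\begin{equation}\label{eq.zero.one}
  Q(W) \in \{0, 1\}.
\end{equation}

Let $i$ be the least index with $Q(U_i) = 1$. Then $Q(S) = 1$ for the
stratum $S = U_i \smallsetminus U_{i-1}$. Let $q \colon S \to B$ be as
in Definition \ref{def.ssub}. If $Y \subset B$ is open, then $U_{i-1}
\cup q^{-1}(Y)$ is open and invariant, so $Q(q^{-1}(Y)) \in \{0, 1\}$
by \eqref{eq.zero.one}. Since $B$ is second countable, the union of
the open sets $Y$ with $Q(q^{-1}(Y)) = 0$ has the same property, and
its complement is therefore not empty. Since $B$ is Hausdorff, this
complement consists of a single point $\beta$. Thus $Q(O) = 1$ for the
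orbit $O := q^{-1}(\beta)$.

Fix $x \in O$ and $f \in \maC_c(\maG)$, and let $K_n$ be compact sets
increasing to $O$. Let $\chi_n$ be given by Proposition
\ref{prop.localization} for $K_n$ and $\varepsilon = 1/n$. Since
$\chi_n \to 1$ pointwise on $O$ and $Q(O) = 1$, we have $\rho(\chi_n)
\to 1$ strongly. Hence
\begin{equation*}
  \|\rho(f)\| \le \liminf_{n} \|\rho(\chi_n f \chi_n)\| \le
  \|\pi_x(f)\|.
\end{equation*}
This inequality extends to $\rCs$ by density.

Finally, suppose that $\rho$ vanishes on $\maC_c(\maG_{U_0})$. Then
$\rho(f)\rho(\chi) = \rho(f\chi) = 0$ for all $f \in \maC_c(\maG)$ and
$\chi \in \maC_c(U_0)$. By non-degeneracy, $Q(U_0) = 0$, so $i \ge 1$
and $x \notin U_0$.
\end{proof}

\begin{remark}
Theorem \ref{thm.irreducible} gives $\ker \pi_x \subset \ker \rho$,
which is \emph{Exel's property} in the terminology of \cite{CNQ}. On
the way to Theorem \ref{thm.main}, that paper also proves that
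$C^*(\maG) = \rCs$. We neither need nor reprove this equality, since
the full $C^*$-algebra never appears in our argument.
\end{remark}

\section{Fredholm conditions}\label{sec.Fredholm}

From now on, $\maG \tto M$ is a Lie groupoid with a dense, open,
invariant set $U \subset M$ such that $\maG_U \simeq U \times U$. For
$z \in U$, the range map identifies $\maG_z$ with $U$. Under this
identification, all the $P_z$, $z \in U$, of a right invariant family
$(P_x)$ become the same operator $P$ on $U$. We write $\maK$ for the
compact operators on $L^2(U)$.

\subsection{Fredholm groupoids}
The following observation goes back to \cite{KS}.

\begin{lemma}\label{lem.faithful}
Let $(P_x)_{x \in M}$ be a right invariant family of bounded operators
on the spaces $L^2(\maG_x)$ which, acting fiberwise, maps
$\maC_c^\infty(\maG)$ into $\maC_c(\maG)$. Then $\|P_x\| \le
\|P\|_{L^2(U) \to L^2(U)}$ for all $x \in M$.
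\end{lemma}

\begin{proof}
Let $u \in \maC_c^\infty(\maG)$. The inequality $\int |Pu|^2
\de\lambda_x \le \|P\|^2 \int |u|^2 \de\lambda_x$ holds for $x \in U$,
and both sides are continuous in $x$. Hence it holds on $M$. The
restrictions of such functions $u$ are dense in $L^2(\maG_x)$.
\end{proof}

We may thus regard $\CC + \rCs$ as a $C^*$-algebra of operators on
$L^2(U)$, on which each $\pi_x$ is a unital representation. The
closure of $\maC_c(\maG_U) = \maC_c(U \times U)$ in it is $\maK$. In
particular, $\pi_x(\maK) = 0$ for $x \notin U$.

\begin{definition}[\cite{CNQ}]\label{def.Fredholm}
We call $\maG$ a \emph{Fredholm groupoid} if, for every $a \in 1 +
\rCs$, the operator $a$ is Fredholm on $L^2(U)$ exactly when
$\pi_x(a)$ is invertible for all $x \in M \smallsetminus U$.
\end{definition}

\begin{proof}[Proof of Theorem \ref{thm.main}(i)]
Let $a \in 1 + \rCs$. If $a$ is Fredholm, it is invertible in the
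Calkin algebra, and hence in the unital $C^*$-subalgebra $(\CC +
\rCs)/\maK$. So $\pi_x(a)$ is invertible for all $x \notin U$.

Suppose that $a$ is not Fredholm. Then at least one of $a^*a$ and
$aa^*$ is not Fredholm; call it $b$. The positive part $c := (1 -
b)_+$ belongs to $\rCs$, satisfies $0 \le c \le 1$, and has $1$ in its
essential spectrum. Its image in $\rCs/\maK$ therefore has norm $1$.
By (F3), there is an irreducible representation $\rho$ of $\rCs$ with
$\rho(\maK) = 0$ and $\|\rho(c)\| = 1$. Theorem \ref{thm.irreducible}
provides $x \notin U$ such that
\begin{equation*}
  \|(1 - \pi_x(b))_+\| = \|\pi_x(c)\| \ge 1.
\end{equation*}
Since $\pi_x(b) \ge 0$, this means that $0$ is in the spectrum of
$\pi_x(b)$. Hence $\pi_x(a)$ is not invertible.
\end{proof}

\subsection{Pseudodifferential operators}
Assume now that $M$ is compact and that $\maG$ is a Fredholm groupoid.
For $t \in \RR$, let $\Psi^t(\maG; E, F)$ be the space of smooth,
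right invariant families of classical pseudodifferential operators of
order $t$ on the fibers $\maG_x$, acting between the pull-backs of $E$
and $F$ by $r$, with compactly supported convolution kernels. We view
the principal symbol $\sigma$ as a section over the unit sphere bundle
$S^*A$ of $A(\maG)^*$. An operator is \emph{elliptic} if its symbol is
invertible at every point of $S^*A$. The Sobolev spaces $H^s(\maG_x;
E)$ are those of the invariant metric on $\maG_x$.

We use the following basic properties of the calculus. They hold for
every Lie groupoid with compact space of units.
\begin{enumerate}[(P1)]
\item Operators compose, their orders add, and their symbols multiply.
  They preserve smooth, compactly supported sections on $\maG$. For
  every $t$ and $E$, there are $T \in \Psi^t(\maG; E, E)$ and $T' \in
  \Psi^{-t}(\maG; E, E)$ with $1 - T'T \in \Psi^{-\infty}(\maG; E,
  E)$, namely an elliptic operator and a parametrix \cite{LN, NWX,
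  Vassout}.
\item If $P \in \Psi^t(\maG; E, F)$, then $P_x \colon H^s(\maG_x; E)
  \to H^{s-t}(\maG_x; F)$ is bounded for all $s \in \RR$ and $x \in M$
  \cite{LN, Vassout}.
\item Let $\mfA$ be the completion of the $*$-algebra $\Psi^0(\maG)$
  in the norm $\sup_x \|P_x\|$. The symbol extends to a unital
  $*$-morphism $\sigma \colon \mfA \to \maC(S^*A)$ with kernel $\rCs$;
  see \cite{LMN} and \cite[Theorem 3.5]{DS}.
\end{enumerate}
By Lemma \ref{lem.faithful}, $\mfA$ is the norm closure of
$\Psi^0(\maG)$ on $L^2(U)$. The maps $\pi_x(P) := P_x$ extend to
representations of $\mfA$. Both $\sigma$ and the $\pi_x$, $x \notin
U$, vanish on $\maK$.

We first treat positive matrices of order zero.

\begin{proposition}\label{prop.order.zero}
A positive element $b \in M_N(\mfA)$ is Fredholm if, and only if,
$\sigma(b)$ and all the $\pi_x(b)$, $x \notin U$, are invertible.
\end{proposition}

\begin{proof}
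The operator $b$ is Fredholm exactly when it is invertible in
$M_N(\mfA/\maK)$, so the conditions are necessary. We prove that they
are sufficient by induction on $N$.

Let $N = 1$. After rescaling, we may assume that $\sigma(b) \ge 1$.
Then $b_1 := \min(b, 1)$, defined by functional calculus, has symbol
$1$, so $b_1 \in 1 + \rCs$ by (P3). Each $\pi_x(b_1) = \min(\pi_x(b),
1)$, $x \notin U$, is invertible. By Definition \ref{def.Fredholm},
$b_1$ is Fredholm. Since $b \ge b_1 \ge 0$, so is $b$.

For $N > 1$, we work modulo $\maK$ and write $b =
\left(\begin{smallmatrix} b_{11} & b_{12} \\ b_{12}^* & b_{22}
\end{smallmatrix}\right)$, with $b_{11}$ of size one. A diagonal
corner of a positive invertible matrix is invertible. The case $N = 1$
thus shows that $b_{11}$ is invertible in $\mfA/\maK$. We then have
\begin{equation*}
  b = w^* \begin{pmatrix} b_{11} & 0 \\ 0 & b' \end{pmatrix} w, \qquad
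  w := \begin{pmatrix} 1 & b_{11}^{-1} b_{12} \\ 0 & 1 \end{pmatrix},
  \quad b' := b_{22} - b_{12}^* b_{11}^{-1} b_{12}.
\end{equation*}
Since $w$ is invertible, $b'$ is positive and has invertible images
under $\sigma$ and the $\pi_x$, $x \notin U$. By the induction
hypothesis, applied to a positive lift, $b'$ is invertible. Hence so
is $b$.
\end{proof}

To reach arbitrary orders and bundles, we do not need an isomorphism
$H^s \simeq L^2$. It is enough to exhibit $H^s$ as a retract of a sum
of copies of $L^2$, and a parametrix does this.

\begin{lemma}\label{lem.retract}
For every bundle $E$ and every $s \in \RR$, there are $N$, $J \in
\Psi^s(\maG; E, \CC^N)$, and $\Pi \in \Psi^{-s}(\maG; \CC^N, E)$ such
that $\Pi J = 1$.
\end{lemma}

\begin{proof}
Take $T$ and $T'$ as in (P1), with $t = s$, and put $R := 1 - T'T$.
Then $(1 + R)T'T + R^2 = 1$. Choose an isometric bundle embedding
$\iota \colon E \oplus E \to M \times \CC^N$, and set
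\begin{equation*}
  J := \iota \begin{pmatrix} T \\ R \end{pmatrix}, \qquad \Pi :=
  \begin{pmatrix} (1 + R)T' & R \end{pmatrix} \iota^*. \qedhere
\end{equation*}
\end{proof}

\begin{lemma}\label{lem.linear}
Let $X \xrightarrow{J} Y \xrightarrow{\Pi} X$, $X' \xrightarrow{J'} Y'
\xrightarrow{\Pi'} X'$, and $P \colon X \to X'$ be bounded maps of
Hilbert spaces with $\Pi J = 1$ and $\Pi' J' = 1$. Put
\begin{equation}\label{eq.b}
\begin{gathered}
  a := J' P \Pi, \qquad e := 1 - J\Pi, \qquad e' := 1 - J'\Pi', \\
  b := (a^* a + e^* e) \oplus (a a^* + e' e'^*).
\end{gathered}
\end{equation}
Then $P$ is invertible (respectively, Fredholm) if, and only if, $b$
is.
\end{lemma}

\begin{proof}
We have a topological direct sum $Y = JX \oplus \ker \Pi$, and $e$ is
the projection onto the second summand. The same holds for $Y'$. The
first block of $b$ is $C^*C$, where $Cy := (ay, ey)$, and
\begin{equation*}
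  C(Ju + w) = (J'Pu, w) \quad \text{for } u \in X,\ w \in \ker \Pi.
\end{equation*}
Since $J$ and $J'$ are bounded below, $C$ has closed range exactly
when $P$ does, and $\ker C \simeq \ker P$. So the first block is
invertible (Fredholm) exactly when $P$ has closed range and zero
(finite-dimensional) kernel. The second block is $DD^*$, where $D(y,
y') := ay + e'y'$. The range of $D$ is $J'PX \oplus \ker \Pi'$. So the
second block is invertible (Fredholm) exactly when the range of $P$
has zero (finite) codimension.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm.main}(ii)]
Let $J, \Pi$ be given by Lemma \ref{lem.retract} for $(E, s)$, and let
$J', \Pi'$ be given by it for $(F, s - m)$. By (P2), they define
retractions as in Lemma \ref{lem.linear}, with $X = H^s$, $X' =
H^{s-m}$, and $Y, Y'$ finite sums of copies of $L^2$. This holds on
$U$ and on each $\maG_x$. Their symbols define finite-dimensional
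retractions at each point of $S^*A$.

If $P \in \Psi^m(\maG; E, F)$, then $a := J'P\Pi$ is a matrix over
$\Psi^0(\maG)$, and $P = \Pi' a J$. Hence
\begin{equation}\label{eq.extend}
  P_x = \Pi'_x\, \pi_x(a)\, J_x, \qquad \sigma(P) = \sigma(\Pi')\,
  \sigma(a)\, \sigma(J).
\end{equation}
The map $P \mapsto a$ is continuous from the norm of $L^m_s$ to the
operator norm on $L^2(U)$. By \eqref{eq.extend}, the maps $P \mapsto
P_x$ and $P \mapsto \sigma(P)$ extend continuously to $L^m_s(\maG; E,
F)$. These extensions are the limit operators and the symbol in the
statement. For $P \in L^m_s(\maG; E, F)$, the operator $a = J'P\Pi$ is
a matrix over $\mfA$, and, by continuity,
\begin{equation*}
  \pi_x(a) = J'_x P_x \Pi_x, \qquad \sigma(a) = \sigma(J')\,
  \sigma(P)\, \sigma(\Pi).
\end{equation*}

Define $b$ by \eqref{eq.b}. It is a positive matrix over $\mfA$. Since
$\pi_x$ and $\sigma$ are $*$-morphisms, $\pi_x(b)$ and $\sigma(b)$ are
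obtained from $P_x$ and $\sigma(P)$ by the same formula \eqref{eq.b}.
Applying Lemma \ref{lem.linear} on $U$, on $\maG_x$, and at each point
of $S^*A$, we find that
\begin{align*}
  P \text{ is Fredholm} \ &\Leftrightarrow\ b \text{ is Fredholm},\\
  P_x \text{ is invertible} \ &\Leftrightarrow\ \pi_x(b) \text{ is
  invertible},\\
  P \text{ is elliptic} \ &\Leftrightarrow\ \sigma(b) \text{ is
  invertible}.
\end{align*}
The theorem now follows from Proposition \ref{prop.order.zero}.
\end{proof}

\section{Examples}\label{sec.examples}

For the groupoids constructed in \cite[Section 5]{CNQ}, the orbits $O$
at infinity and the groups $G$ of \eqref{eq.orbit} are as follows.
\begin{enumerate}[(1)]
\item \emph{Poly-cylindrical ends.} The orbit $O$ is a connected open
  face of codimension $k \ge 1$, and $G = \RR^k$.
\item \emph{Asymptotically Euclidean ends.} The orbit $O$ is a point
  of $\partial M$, and $G = \RR^{\dim M}$.
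\item \emph{Edges.} The orbit $O$ is the fiber over $\beta$ of a
  fibration $\partial M \to B$, and $G = T_\beta B \rtimes \RR_+^*$.
  The case $B = \partial M$ is that of asymptotically hyperbolic ends.
\end{enumerate}
All these groups are solvable, hence amenable, so Theorem
\ref{thm.main} applies. In (1) and (2), the function $\zeta$ of
Proposition \ref{prop.localization} can be any fixed bump function,
dilated to a large scale and normalized. In (3), the group is not
unimodular when $\dim B > 0$. This requires no change in the proof,
which uses only right translations and right Haar measures.

\end{document}
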